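\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B^2}
\newcommand{\Sp}{\mathbb S^3}
\newcommand{\p}{\partial}
\newcommand{\WF}{\operatorname{WF}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A linking criterion for testing families]{A linking criterion for two-parameter testing families of complex lines in the unit ball}
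\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family of complex lines needs at least two real parameters in order to test holomorphic extendibility from the sphere to the ball in $\C^2$. We consider closed two-parameter families whose components have non-zero degree. We prove that a real-analytic such family in general position is testing for continuous functions if and only if none of its lines meets all the others in the closed ball. The same criterion holds for generic smooth families. No symmetry is assumed, and the lines need not be concurrent. Baracco's three point theorem is a special case, and it persists when the three pencils are deformed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Hartogs' theorem reduces holomorphy in several variables to holomorphy along complex lines. The corresponding question at the boundary is the following. Suppose that a function on the boundary of a domain extends holomorphically into every slice cut out by a family of complex lines. Must it extend holomorphically to the domain? The model case is the unit ball $\B\subset\C^2$, with boundary $\Sp$, and the problem is to recognize the smallest families with this property.

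We denote by $\D$ the unit disc and by $X$ the connected four-dimensional manifold of complex lines that meet $\B$. For $L\in X$, the circle $\p L=L\cap\Sp$ is oriented as the boundary of $L\cap\B$.

\begin{definition}
A function $f$ on $\Sp$ \emph{extends along} $L$ if $f|_{\p L}$ is the boundary value of a bounded holomorphic function on $L\cap\B$. A family of lines is \emph{testing} if every continuous function that extends along all its lines is the boundary value of a function in $\mathrm{Hol}(\B)\cap C^0(\overline{\B})$.
\end{definition}

The family of all lines is testing \cite{AV,S}. So are the three-parameter families of lines tangent to a concentric sphere \cite{NR} or to a strictly convex hypersurface in $\B$ \cite{BTZ}. Agranovsky \cite{A07,A14} treated general real-analytic families of discs under homological hypotheses, for real-analytic functions.

The circles of a compact testing family must cover $\Sp$, so the least possible number of parameters is two. In this critical dimension the results for continuous functions concern, as far as we know, only special families. Early reductions are due to Globevnik \cite{G83,G87}. The later work deals with \emph{pencils}, that is, with the lines through given points. Baracco \cite{B13} proved Agranovsky's conjecture that three non-collinear points of $\B$ suffice. Globevnik \cite{G12} allowed exterior points, provided that a joining line meets the ball, and Baracco and Pinton \cite{BP} treated a joining line tangent to the sphere. The proofs in \cite{G12,BP} average over a group of automorphisms which preserves two pencils. Such a group disappears as soon as the pencils are deformed.

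In this paper we give a criterion for general two-parameter families.

\begin{definition}
A \emph{closed family} is a smooth map $t\mapsto L_t$ from a compact oriented surface $M$ without boundary, possibly disconnected, to $X$. The \emph{degree} of a component of $M$ is its homology class in the dual projective plane, that is, the algebraic number of its lines through a generic point.

Two distinct lines are \emph{linked} if they meet in $\B$, and \emph{unlinked} if they do not meet in $\overline{\B}$. A line of the family is an \emph{axis} if it meets every line of the family in $\overline{\B}$.
\end{definition}

The pencil through a point of $\B$ is a sphere of degree one, and each of its lines is an axis. For two pencils the joining line is an axis. A standard example (see \cite{G12}) shows that an axis is always an obstruction.

\begin{example}\label{ex}
After an automorphism of $\B$, let the axis be $\{z_2=0\}$. The function $f=z_2^2/\bar z_2$, set equal to $0$ on the axis, is continuous on $\Sp$ and is not CR. On any other line of the family $z_2$ is an affine coordinate, and the slice is a disc $|z_2-c|<r$ with $|c|\le r$. On its boundary
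\[
f=\frac{z_2^2\,(z_2-c)}{\bar c\,(z_2-c)+r^2}.
\]
The denominator has no zero in the closed disc, except for a simple zero at $z_2=0$ when $|c|=r$. Hence $f$ extends along every line of the family.
\end{example}

Our main result says that there is no other obstruction. \emph{General position} refers to three explicit conditions, listed in Definition \ref{gp}. They hold on an open dense set of families (Lemma \ref{generic}).

\begin{theorem}\label{t1}
A real-analytic closed family in general position, all of whose components have non-zero degree, is testing if and only if it has no axis. If it has no axis, then every $f\in L^\infty(\Sp)$ that extends along $L_t$ for almost every $t$ is the boundary value of a bounded holomorphic function on $\B$.
\end{theorem}

\begin{theorem}\label{t2}
Fix $M$, and give the $C^\infty$ topology to the space of closed families whose components have non-zero degree. The families with an axis are not testing. The families without an axis form an open set, and a residual subset of it consists of testing families.
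\end{theorem}

\begin{corollary}\label{c1}
The following real-analytic closed families are testing:
\begin{enumerate}
\item[(a)] every connected embedded family in general position of degree $d$ with $|d|\ge2$;
\item[(b)] every family sufficiently $C^1$-close to the union of three pencils with non-collinear vertices in $\B$.
\end{enumerate}
\end{corollary}

Part (b) contains the theorem of \cite{B13}. A single sphere of lines of degree one can also be testing (Remark \ref{last}). Theorem \ref{t1} is a counterpart in $\C^2$ of Tumanov's theorem \cite{T07} on one-parameter families of circles in the plane, where the essential hypothesis is that two of the discs are disjoint. All our lines meet the open ball, so the results of \cite{G12,BP} on exterior vertices are not contained in ours.

The proof uses several known ideas. The combination of analytic wave front sets with Holmgren's theorem comes from the support and Morera theorems of Boman and Quinto \cite{BQ} and of Globevnik and Quinto \cite{GQ}. The propagation along discs in Lemma \ref{prop} is of the type found in \cite{HT,T97}. The lifts of lines in Section \ref{S5} are those of \cite{BTZ,B13}, and the gluing of two wedges along an envelope is modelled on \cite{T04}. The main new points are a topological argument which eliminates almost all pairs of opposite singularities, and the construction of an open set of good lines from a two-parameter family.

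In Section \ref{S2} we describe the geometry of a family and state a more general result, Theorem \ref{core}. Section \ref{S3} contains the microlocal tools. In Section \ref{S4} we show that it suffices to extend $f$ along some open set of lines, and in Section \ref{S5} we find such a set. Section \ref{S6} completes the proofs.

\section{The geometry of a family of lines}\label{S2}

\subsection{Adapted coordinates}
The automorphisms of $\B$ are projective maps and act transitively on $X$. Given $L\in X$ we may therefore assume that $L=\{z_2=0\}$. We call such coordinates \emph{adapted} to $L$. A line of $X$ is then either \emph{vertical}, $z_1=\mathrm{const}$, or has the form $z_2=\alpha z_1+\beta$. The vertical lines are linked with $L$. A non-vertical line other than $L$ meets $L$ at $z_1=-\beta/\alpha$. It is linked with $L$, meets $\p L$, or is unlinked with $L$, according as
\[
q(\alpha,\beta)=|\alpha|^2-|\beta|^2
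\]
is positive, zero or negative. We write $\langle\cdot,\cdot\rangle$ for the associated real bilinear form, which has signature $(2,2)$.

The same coordinates identify $T_LX$ with $\C^2$. To $v=(\alpha_0,\beta_0)\in T_LX$ we associate
\[
n_v(\zeta)=\alpha_0\zeta+\beta_0,\qquad n_v^*(\zeta)=\bar\alpha_0+\bar\beta_0\zeta .
\]
The automorphisms preserving $L$ act on $T_LX$ as $U(1,1)$. Thus $q$ is intrinsically defined on $T_LX$. Up to a positive factor, a vector with $q>0$ can be normalized to $(1,0)$, and a vector with $q<0$ to $(0,1)$.

The sign of $q(v)$ tells whether the zero of $n_v$ lies inside or outside the ball, and this zero is the limit of the intersections of $L$ with nearby lines in the direction $v$. For a tangent vector $(\dot\alpha,\dot\beta)$ at an arbitrary line $(\alpha,\beta)$, the limit point is $(-\dot\beta,\beta\dot\alpha-\alpha\dot\beta)/\dot\alpha$. So the sign of $q$ on this vector is that of
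\begin{equation}\label{sign}
|\dot\alpha|^2-|\dot\beta|^2-|\beta\dot\alpha-\alpha\dot\beta|^2 .
\end{equation}

We parametrize the slice of the line $L'=(\alpha,\beta)$ over $\overline\D$ by
\[
a(L',\zeta)=(z_1,\alpha z_1+\beta),\qquad
z_1=\frac{-\bar\alpha\beta+\sqrt{1+|\alpha|^2-|\beta|^2}\;\zeta}{1+|\alpha|^2}.
\]
The derivative of $a$ at $L$ in the direction $v$ is $(0,n_v(\zeta))$.

For a real plane $P\subset T_LX$ with basis $v_1,v_2$ put
\[
J(\zeta)=\Im\big(\overline{n_{v_1}(\zeta)}\,n_{v_2}(\zeta)\big)\quad(|\zeta|=1),\qquad
Q=\frac{n_{v_1}^*n_{v_2}-n_{v_1}n_{v_2}^*}{2i}.
\]
Then $Q(\zeta)=\zeta J(\zeta)$ on $\p\D$. The zeros of the polynomial $Q$ in $\overline\D$, regarded as points of $L$, are the \emph{foci} of $P$. They are intrinsic, because a change of basis or of adapted coordinates multiplies $Q$ by a factor without zeros in $\overline\D$. The tangent plane to the pencil through a point of $\B$ has that point as its only focus.

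\begin{lemma}\label{types}
Suppose that $q|_P\not\equiv0$. Then the real linear map $v\mapsto n_v(\zeta)$ on $P$ is non-zero for each $\zeta\in\p\D$, and one of the following holds:
\begin{enumerate}
\item[(i)] $q|_P$ is definite, $J$ has no zeros, and there is exactly one focus;
\item[(ii)] $q|_P$ is indefinite, $J$ has two simple zeros, and these are the only foci;
\item[(iii)] $q|_P$ has rank one, and $J$ has one zero and does not change sign.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $J(\zeta)=0$ exactly when $n_v(\zeta)=0$ for some non-zero $v\in P$, and such a $v$ is null. Conversely, if $v\neq 0$ is null then $n_v$ has one zero on $\p\D$. Two independent vectors of $P$ cannot have the same zero there, since $q|_P\not\equiv0$. So the zeros of $J$ correspond to the null lines of $P$. The rest follows because $J$ is a real trigonometric polynomial of degree at most one, using the argument principle in case (i).
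\end{proof}

\subsection{General position}
For a closed family, let $P_t$ be the image of $T_tM$ in $T_{L_t}X$. A line is \emph{multiple} if it equals $L_t$ for more than one $t$.

\begin{definition}\label{gp}
A closed family is in \emph{general position} if:
\begin{enumerate}
\item[(P1)] it is an immersion, and $q$ does not vanish identically on any $P_t$;
\item[(P2)] each point of $\Sp$ lies on $L_t$ for only finitely many $t$;
\item[(P3)] there are only finitely many multiple lines, and if $L_t=L_{t'}$ with $t\ne t'$, then $q$ is non-degenerate on $P_t$ and on $P_{t'}$, and these planes have no common focus.
\end{enumerate}
\end{definition}

Until the end of Section \ref{S5} the family is real-analytic and in general position. We identify $T_tM$ with $P_t$, and call $t$ definite or indefinite if $q|_{P_t}$ is so. We use the basic properties of subanalytic sets \cite{BM}. In particular, a relatively compact subanalytic set of dimension at most one is a finite union of points and analytic arcs.

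Consider the circle bundle over $M$ and the evaluation map
\[
\Sigma=\{(t,p):\ p\in\p L_t\},\qquad \Phi:\Sigma\to\Sp,\quad \Phi(t,p)=p .
\]
In coordinates adapted to $L_{t_0}$ we have $\Phi(t,\theta)=a(L_t,e^{i\theta})$. At $t_0$, with $\zeta=e^{i\theta}$,
\begin{equation}\label{dphi}
d\Phi(v)=(0,n_v(\zeta))\quad(v\in P_{t_0}),\qquad d\Phi(\p_\theta)=(i\zeta,0).
\end{equation}
Thus $J$ is the Jacobian of $\Phi$, the rank of $d\Phi$ is at least two, and the critical set has measure zero.

By (P2), $\Phi$ has a local degree at every point. We call a point of $\Sigma$ \emph{essential} if this degree is not zero. The local degree at $(t,p)$ is, up to a fixed sign, the intersection index at $t$ of $M$ with the pencil through $p$. Hence, over a component of degree $d$, the local degrees in each fibre of $\Phi$ add up to $\pm d$.

\begin{lemma}\label{fib}
If a component of $M$ has no indefinite points, then over this component $\Phi$ is a homeomorphism onto $\Sp$. The component is a sphere of degree $\pm1$.
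\end{lemma}

\begin{proof}
On each circle the Jacobian does not change sign and is not identically zero. Its sign is therefore the same over the whole component. In suitable local coordinates $\Phi(x,\tau)=(x,\varphi(x,\tau))$ with $x\in\R^2$. The function $\varphi$ is monotone in $\tau$, and strictly so by (P2). Hence $\Phi$ is a local homeomorphism, thus a covering of $\Sp$, thus a homeomorphism. The base of a circle fibration of $\Sp$ is simply connected.
\end{proof}

A critical point of $\Phi$ is a \emph{fold} if the differential of the Jacobian does not vanish on $\ker d\Phi$. Near a fold there are analytic coordinates in which $\Phi(x,\tau)=(x,\tau^2)$, so a fold is not essential. Let $N\subset\Sigma$ be the compact analytic set of the critical points that are not folds.

\begin{lemma}\label{nonfold}
$\dim N\le1$.
\end{lemma}

\begin{proof}
The points $t$ of type (iii) form an analytic set. It contains no component of $M$: such a component would be a sphere by Lemma \ref{fib}, and the null directions would give a line field on it. So the critical points over these $t$ form a set of dimension at most one. Over the indefinite points the critical set is a smooth surface, on which the differential of the Jacobian is not zero. If $N$ contained an open piece of this surface, then $\ker d\Phi$ would be tangent to that piece. Its integral curves would contradict (P2).
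\end{proof}

\subsection{Crossing arcs}
Fix $L\in X$ and adapted coordinates. For $L_t\ne L$ let $\pi(t)\in\C\cup\{\infty\}$ be the $z_1$-coordinate of $L_t\cap L$. By (P2) the semianalytic set $\{|\pi|=1\}$ has dimension at most one. We choose a finite set $F_L\subset M$, containing all $t$ with $L_t=L$, such that $\{|\pi|=1\}\setminus F_L$ is a finite disjoint union of analytic arcs, and $\pi$ is an immersion on each of them.

Each side of such an arc consists either of lines linked with $L$ or of lines unlinked with $L$. We call the arc a \emph{crossing arc} of $L$ if its two sides are of different types.

\begin{lemma}\label{arcs}
\begin{enumerate}
\item[(a)] If $t$ lies on a crossing arc of $L$, then $(t,L_t\cap L)$ is essential.
\item[(b)] A path in $M\setminus F_L$ from a line linked with $L$ to a line unlinked with $L$ meets a crossing arc.
\item[(c)] If $(t,p)$ is essential, $p\in\p L$ and $L_t\ne L$, then $L$ has a crossing arc.
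\end{enumerate}
\end{lemma}

\begin{proof}
The pencil through $(\zeta,0)$ has the equation $\alpha\zeta+\beta=0$, and $\alpha\zeta+\beta=\alpha(\zeta-\pi)$. So the local degrees of $\Phi$ and $\pi$ agree up to sign. At a point of one of the arcs, the local degree of $\pi$ is $\pm1$ if the arc is crossing and $0$ otherwise. This proves (a). Off $F_L$ and the crossing arcs, the type extends to a locally constant function, which proves (b). In (c), every point of $\p L$ near $p$ has an essential preimage near $(t,p)$, and all but finitely many of these lie over the arcs.
\end{proof}

We can now state the result that we shall actually prove.

\begin{theorem}\label{core}
Let a real-analytic closed family in general position satisfy:
\begin{enumerate}
\item[(H1)] every point of $\Sp$ is the image of an essential point;
\item[(H2)] every line of the family has a crossing arc.
\end{enumerate}
If $f\in L^\infty(\Sp)$ extends along $L_t$ for almost every $t$, then $f$ is the boundary value of a bounded holomorphic function on $\B$.
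\end{theorem}

These hypotheses are in force in Sections \ref{S3}--\ref{S5}, and we put $u=f\circ\Phi\in L^\infty(\Sigma)$.

\section{Analytic wave front sets}\label{S3}

We write $\WF(g)$ for the \emph{analytic} wave front set of a distribution $g$, and $\WF_x(g)$ for its fibre at $x$. It is a closed conic set of non-zero covectors. We recall four facts from \cite[\S\S8.4, 8.5, 9.6]{H}.

\begin{enumerate}
\item[(W1)] Multiplication by an analytic function does not enlarge $\WF$. For an analytic submersion $\varphi$ we have $\WF(\varphi^*g)\subset\varphi^*\WF(g)$. If $\varphi$ is analytic and proper and $\xi\in\WF_y(\varphi_*g)$, then $\varphi^*\xi\in\WF_x(g)\cup\{0\}$ for some $x\in\varphi^{-1}(y)$.
\item[(W2)] Let $I\subset\R^n\setminus\{0\}$ be compact and convex, and let every $\xi\in\WF_{x_0}(g)$ be positive on $I$. Then near $x_0$ the distribution $g$ is the boundary value of a holomorphic function of temperate growth on a wedge $\{\Im x\in\Gamma\}$, where $\Gamma$ is an open convex cone containing $I$. This function is unique, and boundary values commute with composition with analytic submersions.
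\item[(W3)] (Holmgren's theorem.) If $g$ vanishes on one side of an analytic hypersurface through $x_0\in\operatorname{supp}g$, then both conormal directions of the hypersurface belong to $\WF_{x_0}(g)$.
\item[(W4)] Let $g$ be bounded and let $\chi$ be a cut-off function equal to $1$ near $x_0$. A covector $\xi_0\neq0$ is not in $\WF_{x_0}(g)$ if and only if
\[
\int e^{-i\lambda x\cdot\xi-\lambda|x-y|^2/2}\chi(x)g(x)\,dx
\]
decays exponentially as $\lambda\to+\infty$, uniformly for $(y,\xi)$ near $(x_0,\xi_0)$.
\end{enumerate}

We denote by $(\eta,\kappa)$ the variables dual to $(t,\theta)$. The covectors with $\kappa=0$ are those pulled back from $M$.

\begin{lemma}\label{prop}
We have $\kappa\ge0$ on $\WF(u)$. Moreover the set
\[
K_t=\{\eta\in T_t^*M:\ (\eta,0)\in\WF_{(t,\theta)}(u)\}
\]
does not depend on $\theta$.
\end{lemma}

\begin{proof}
Let $\chi$ be a cut-off function equal to $1$ near $t_0$. For $\lambda\ge1$ put
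\begin{align*}
U(\theta)&=\int e^{-i\lambda t\cdot\eta-\lambda|t-s|^2/2}\chi(t)u(t,\theta)\,dt,\\
\mathcal T(y,\kappa)&=\int_\R e^{-i\lambda\kappa\theta-\lambda(\theta-y)^2/2}\,U(\theta)\,d\theta .
\end{align*}
Up to an exponentially small error, $\mathcal T$ is the transform in (W4). The periodic function $U$ extends holomorphically to $\Im\theta>0$, with a bound independent of $\lambda,s,\eta$. Shifting the contour gives, for every $\delta\ge0$,
\begin{equation}\label{shift}
|\mathcal T(y,\kappa)|\le Ce^{\lambda(\kappa\delta+\delta^2/2)}\sup_{\Im\theta=\delta}|U| .
\end{equation}
In particular $\mathcal T$ is bounded, and $|\mathcal T|\le Ce^{-\lambda\kappa^2/2}$ for $\kappa<0$. This proves the first assertion.

Suppose that $\eta_0\ne0$ and $(\eta_0,0)\notin\WF_{(t_0,\theta_0)}(u)$. Then $|\mathcal T|\le Ce^{-c\lambda}$ for $|y-\theta_0|\le\varepsilon$, $|\kappa|\le\varepsilon$ and $(s,\eta)$ near $(t_0,\eta_0)$. By Fourier inversion,
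\[
|U(y+i\delta)|\le\lambda\int_\R e^{-\lambda(\kappa\delta+\delta^2/2)}|\mathcal T(y,\kappa)|\,d\kappa .
\]
Fix $0<\delta<\min(\varepsilon,c/\varepsilon)$. The three bounds on $\mathcal T$ show that the contributions of $\kappa>\varepsilon$, of $\kappa<-\varepsilon$ and of $|\kappa|\le\varepsilon$ are exponentially small. So $U$, as a function of $\zeta=e^{i\theta}$, is bounded in $\D$ and exponentially small on a fixed arc inside $\D$.

The harmonic measure of this arc is at least a constant times $1-|\zeta|$. By the two constants theorem, $|U|\le Ce^{-c_1\lambda\delta'}$ on $\Im\theta=\delta'$ for all small $\delta'>0$, with $c_1>0$ independent of $\delta'$. Now \eqref{shift}, with $\delta'<c_1/2$, gives exponential decay of $\mathcal T$ for $|\kappa|<c_1/4$ and all $y$. Hence $(\eta_0,0)\notin\WF_{(t_0,\theta)}(u)$ for every $\theta$.
\end{proof}

Let $e_L(p)$ be the positive unit tangent to $\p L$ at $p$. At a regular point $(t,p)$ the map $\Phi^*$ identifies $\WF_p(f)$ with $\WF_{(t,p)}(u)$. At an essential point one inclusion survives.

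\begin{lemma}\label{push}
Let $(t,p)$ be essential and $\xi\in\WF_p(f)$. Then $\xi(e_{L_t}(p))\ge0$. If equality holds, then $\Phi^*\xi\in K_t\cup\{0\}$.
\end{lemma}

\begin{proof}
Choose a neighbourhood of $(t,p)$ which contains no other preimage of $p$ and which $\Phi$ maps properly to a connected neighbourhood of $p$. If $k\ne0$ is the local degree and $\Omega$ is the volume form of $\Sp$, then $\Phi_*(u\,\Phi^*\Omega)=kf\Omega$ there. Apply (W1) and Lemma \ref{prop}.
\end{proof}

\begin{lemma}\label{cross}
Let $\eta\in K_{t_0}$, and take coordinates adapted to $L=L_{t_0}$. Define $J$ using a basis $v,v'$ of $P_{t_0}$ with $\eta(v)=0$ and $\eta(v')=1$. If $|\zeta|=1$ and $J(\zeta)\ne0$, then
\begin{equation}\label{xi}
\xi_\zeta=\frac{\Im\big(\overline{n_v(\zeta)}\,dz_2\big)}{J(\zeta)}\in\WF_{(\zeta,0)}(f).
\end{equation}
If moreover $(t,(\zeta,0))$ is essential and $L_t=(\alpha,\beta)\ne L$, then
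\begin{equation}\label{ineq}
J(\zeta)\,\langle v,(\alpha,\beta)\rangle\ge0 .
\end{equation}
In particular, if $\pm\eta\in K_{t_0}$, then all crossing arcs of $L$ lie in the hyperplane $v^\perp$.
\end{lemma}

\begin{proof}
By \eqref{dphi}, $\Phi^*\xi_\zeta=(\eta,0)$ at the regular point $(t_0,\zeta)$. This gives \eqref{xi}. The vector $e_{L_t}(\zeta,0)$ is a positive multiple of $i\zeta(1,\alpha)$, and $\alpha\zeta=-\beta$. If $v=(\alpha_0,\beta_0)$, then
\[
J(\zeta)\,\xi_\zeta\big(i\zeta(1,\alpha)\big)=\Re\big(\overline{n_v(\zeta)}\,\zeta\alpha\big)=\Re(\bar\alpha_0\alpha-\bar\beta_0\beta)=\langle v,(\alpha,\beta)\rangle .
\]
So \eqref{ineq} follows from Lemma \ref{push}. If $\pm\eta\in K_{t_0}$, we obtain equality in \eqref{ineq}. By Lemma \ref{arcs}(a) this applies at all but finitely many points of a crossing arc, and we conclude by continuity.
\end{proof}

\section{Reduction to an open set of lines}\label{S4}

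By (W3), unique continuation can fail only where two opposite covectors are singular. We show that such pairs are rare.

\begin{proposition}\label{finite}
The set $M_0=\{t:\ K_t\cap(-K_t)\ne\emptyset\}$ is finite. For $t\in M_0$, the set $K_t\cap(-K_t)$ lies in a line $\R\eta_t$.
\end{proposition}

\begin{proof}
The compact subanalytic set $\Phi(N)$ has dimension at most one, so it meets all but finitely many circles $\p L$ in finite sets. Call $t$ \emph{ordinary} if $L_t$ is not multiple and $\p L_t\cap\Phi(N)$ is finite. All but finitely many $t$ are ordinary.

Suppose that $t_0$ is ordinary and $\pm\eta\in K_{t_0}$. Let $v$ span $\ker\eta$, and take coordinates adapted to $L=L_{t_0}$. By Lemma \ref{cross}, the crossing arcs of $L$ lie in $v^\perp$. We derive a contradiction in two steps.

\subsubsection*{Step 1. The case $q(v)<0$}
We normalize $v=(0,1)$, so that $\Re\beta=0$ on all crossing arcs.

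Suppose that $t_0$ is indefinite. Then $|\alpha(t)|^2-|\beta(t)|^2$ has a non-degenerate saddle at $t_0$. So there are crossing arcs issuing from $t_0$ in the two null directions of $P_{t_0}$. These directions span $P_{t_0}$ and are orthogonal to $v\in P_{t_0}$, which contradicts $q(v)<0$.

Hence $q\le0$ on $P_{t_0}$. It follows that $\beta$ is injective on $P_{t_0}$, so it is a local coordinate on $M$ at $t_0$. Let $M^*$ be the open set of those $t$ for which $L_t$ is not vertical and $\beta(t)\ne0$. By Sard's theorem, $\arg\beta:M^*\to\R/2\pi\mathbb Z$ has a regular value $\phi$, as close to $0$ as we wish, which is not attained on $F_L$. The level set $\{\arg\beta=\phi\}$ is a properly embedded curve in $M^*$. Near $t_0$ it is a single segment, issuing from $t_0$ in a direction close to $v$. This segment begins with lines unlinked with $L$.

The component of the level set which contains this segment is an open arc. Its other end leaves every compact subset of $M^*$ and stays away from $t_0$. So it accumulates at some $t_1\notin M^*$ with $t_1\ne t_0$. The line $L_{t_1}$ is vertical or passes through the origin, and it differs from $L$ because $L$ is not multiple. In both cases it is linked with $L$. Thus the arc contains lines of both types. By Lemma \ref{arcs}(b) it meets a crossing arc, at a point where $\Re\beta>0$. This is a contradiction.

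\subsubsection*{Step 2. The case $q(v)\ge0$}
By (H2), $L$ has a crossing arc $s\mapsto t(s)$. Write $x(s)=(\alpha,\beta)$ for the coordinates of $L_{t(s)}$, and put $\zeta=\pi(t(s))$ and $p=(\zeta,0)$. Since $\pi$ is an immersion on the arc, we can fix $s$ so that $t'=t(s)$ is ordinary, $p\notin\Phi(N)$, $J(\zeta)\ne0$, and $x$ is not a real multiple of $v$.

The point $(t',p)$ is essential and is not in $N$, so it is regular. The covectors $\pm\xi_\zeta$ belong to $\WF_p(f)$, and they annihilate $e_{L_{t'}}(p)$ by Lemma \ref{push}. Hence $\eta'=\Phi^*\xi_\zeta$, computed at $(t',p)$, satisfies $\pm\eta'\in K_{t'}$. The map $\Phi$ sends the curve $s\mapsto(t(s),p(s))$ into $\p L$, and $\xi_\zeta$ is conormal to $\p L$. Therefore $\ker\eta'$ is spanned by the tangent vector $\dot x=(\dot\alpha,\dot\beta)$ of the arc.

Along the arc we have $q(x)=0$ and $\langle v,x\rangle=0$. So $v,x,\dot x$ are mutually orthogonal. If $|\dot\alpha|^2-|\dot\beta|^2$ were positive, they would span a three-dimensional space on which $q\ge0$. This is impossible in signature $(2,2)$. Hence $|\dot\alpha|^2-|\dot\beta|^2\le0$. Moreover $\beta\dot\alpha-\alpha\dot\beta=\alpha^2\dot\zeta\ne0$, so the expression \eqref{sign} is negative. Thus $t'$ is ordinary, $\pm\eta'\in K_{t'}$, and $q<0$ on the non-zero vectors of $\ker\eta'$. This was excluded in Step 1.

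\smallskip
We have shown that $M_0$ is finite. Suppose finally that $K_t\cap(-K_t)$ contains two independent covectors. By Lemma \ref{cross}, a crossing arc of $L_t$ lies in $P_t^\perp\cap\{q=0\}$. By (P1) the plane $P_t^\perp$ is not totally isotropic, so this set lies in two real lines through the origin. The function $\pi$ is constant on each of them, a contradiction.
\end{proof}

Define the following closed conic set of non-zero covectors on $\Sp$:
\begin{align*}
\Lambda={}&\{(p,\xi):\ \Phi^*\xi=0\text{ at some }(t,p)\in N\}\\
&\cup\{(p,\xi):\ \Phi^*\xi\in\R\eta_t\text{ at some }(t,p)\in\Sigma\text{ with }t\in M_0\}.
\end{align*}

\begin{corollary}\label{small}
If $\pm\xi\in\WF_p(f)$, then $(p,\xi)\in\Lambda$. The unit covectors of $\Lambda$ form a compact subanalytic set of dimension at most one.
\end{corollary}

\begin{proof}
By (H1) there is an essential point $(t,p)$. By Lemma \ref{push}, $\xi$ annihilates $e_{L_t}(p)$ and $\pm\Phi^*\xi\in K_t\cup\{0\}$. If $\Phi^*\xi=0$, then $(t,p)$ is critical and is not a fold, so it lies in $N$. Otherwise $t\in M_0$ and $\Phi^*\xi\in\R\eta_t$.

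Each point of $N$ contributes two unit covectors to $\Lambda$, and $\dim N\le1$. For $t\in M_0$, each regular point over $t$ contributes two unit covectors. There are at most two critical points over $t$, and each contributes at most a circle.
\end{proof}

For a holomorphic $1$-form $\omega$ with polynomial coefficients, the moment
\[
m_\omega(L)=\int_{\p L}f\omega
\]
is a locally bounded measurable function on $X$.

\begin{proposition}\label{ucp}
If all the moments $m_\omega$ vanish almost everywhere on a non-empty open subset of $X$, then $f$ is the boundary value of a bounded holomorphic function on $\B$.
\end{proposition}

\begin{proof}
Let $W$ be the set of lines $L\in X$ for which there is $(p,\xi)\in\Lambda$ with $p\in\p L$ and $\xi(e_L(p))=0$. A line is determined by $p$ and $e_L(p)$, so each $(p,\xi)$ contributes at most a curve of lines. By Corollary \ref{small}, $W$ is a closed subanalytic set of dimension at most two. Hence $X\setminus W$ is connected and has full measure.

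To obtain $m_\omega$, we pull $f$ back to $\{(L,p):p\in\p L\}$, multiply by an analytic factor, and integrate over the fibres of the projection to $X$. Let $\nu\in\WF_L(m_\omega)$. By (W1), there are $p\in\p L$ and $\xi\in\WF_p(f)$ such that $\nu$ and $\xi$ have the same pull-back at $(L,p)$. In adapted coordinates this means
\begin{equation}\label{nu}
p=(\zeta,0),\qquad \xi=\Re(c\,dz_2),\qquad \nu=\Re\big(c\,(\zeta\,d\alpha+d\beta)\big),\qquad c\ne0 .
\end{equation}
The covector $\nu$ determines $c$ and $\zeta$. So if $\pm\nu\in\WF_L(m_\omega)$, then $\pm\xi\in\WF_p(f)$ at one and the same point $p$, and therefore $L\in W$.

The support of $m_\omega$ in $X\setminus W$ is a proper closed subset. If it were not empty, the boundary of some coordinate ball disjoint from it would touch it. By (W3) the point of contact would lie in $W$. Thus $m_\omega=0$ almost everywhere, for all $\omega$.

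Convolve $f$ with an approximate identity on the unitary group. The resulting functions are continuous and uniformly bounded. Their moments vanish on almost every line, hence on every line. By \cite{AV,S} they extend holomorphically to $\B$. They converge weakly to $f$, and the conclusion follows.
\end{proof}

\section{Proof of the main theorem}\label{S5}

It remains to find an open set of lines on which the moments vanish. We work in coordinates adapted to a line $L$ of the family.

Let $O$ be relatively open in $\overline\D$, and let $V\subset X$ be an open set of lines near $L$. We say that $f$ \emph{extends over $O$ on $V$} if there is a real-analytic function $G(L',\zeta)$ on $V\times(O\cap\D)$, holomorphic in $\zeta$, such that
\[
G(L',re^{i\theta})\longrightarrow f\big(a(L',e^{i\theta})\big)\qquad(r\to1)
\]
in the sense of distributions on $V\times(O\cap\p\D)$.

Extensions over $O_1$ and $O_2$ agree if $O_1\cap O_2\cap\D$ is connected and $O_1\cap O_2$ meets $\p\D$. To see this, integrate their difference against a test function in $L'$ and use boundary uniqueness in one variable. If $f$ extends over $\overline\D$ on $V$, then all the moments vanish on $V$ by Cauchy's theorem.

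\subsection{Extension away from the foci}

\begin{lemma}\label{away}
Suppose that $L=L_{t_0}$ and $K_{t_0}=\emptyset$. Let $O$ be obtained from $\overline\D$ by removing small closed discs centred at the foci of $P_{t_0}$. Then $f$ extends over $O$ on a neighbourhood of $L$.
\end{lemma}

\begin{proof}
By Lemma \ref{prop}, $\kappa>0$ on $\WF(u)$ over $t_0$. By (W2) and compactness, $u$ extends holomorphically to a wedge $|\Im t|<c(1-|\zeta|)$, for complex $t$ near $t_0$ and $|\zeta|$ near $1$. For real $t$ this is the given extension along $L_t$. So the Laurent coefficients in $\zeta$ of negative index vanish for real $t$, and hence for complex $t$. We obtain a holomorphic extension $\tilde u$ on
\[
E=\{|t-t_0|<\varepsilon,\ |\zeta|<1,\ |\Im t|<c(1-|\zeta|)\}.
\]

The map $j(z)=(z_1,z_2,\bar z_2/\bar z_1)$ embeds a neighbourhood of $\p L$ in $\Sp$ as a totally real submanifold of $\C^3$. Let $L'=(\alpha,\beta)$ be near $L$, and write $w=\bar z_2/\bar z_1$. On $\p L'$ we have $w=\bar\alpha+\bar\beta/\bar z_1$ and $1/\bar z_1=z_1+z_2w$. Therefore $j\circ a(L',\cdot)$ is the boundary of the analytic disc
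\[
A(L',\zeta)=\Big(z_1,\ z_2,\ \frac{\bar\alpha+\bar\beta z_1}{1-\bar\beta z_2}\Big),\qquad(z_1,z_2)=a(L',\zeta).
\]
The map $\Psi(t,\zeta)=A(L_t,\zeta)$ extends holomorphically to a neighbourhood of $\{t_0\}\times\overline\D$ in $\C^3$. We have $\Psi(t_0,\zeta)=(\zeta,0,0)$, and the derivative in the direction $v\in P_{t_0}$ is $(0,n_v,n_v^*)$. So the Jacobian of $\Psi$ at $(t_0,\zeta)$ is a non-zero constant times $Q(\zeta)$. It follows that $\Psi$ is biholomorphic near $\{t_0\}\times\overline O$.

Put $(t',\zeta')=\Psi^{-1}(A(L',\zeta))$. As $L'\to L$, this map of $\zeta$ tends to $(t_0,\zeta)$ in $C^1$ on a neighbourhood of $\overline O$. If $|\zeta|=1$, then $t'$ is real and $|\zeta'|=1$, because $\Psi=j\circ\Phi$ on such points and $\Phi$ is a local diffeomorphism away from the foci. Hence, uniformly on $O$ as $L'\to L$,
\[
|\Im t'|=o(1)(1-|\zeta|),\qquad 1-|\zeta'|=(1+o(1))(1-|\zeta|).
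\]
So $(t',\zeta')\in E$ for $\zeta\in O\cap\D$, and $G=\tilde u(t',\zeta')$ is the required extension.
\end{proof}

\subsection{Families with an indefinite point}

\begin{proposition}\label{fold}
If $M$ has an indefinite point, then the moments vanish on a non-empty open subset of $X$.
\end{proposition}

\begin{proof}
Let $Z\subset\Sp$ be the projection of $\Lambda$. It contains $\Phi(N)$ and has dimension at most one. By (P2), $\Phi^{-1}(Z)$ also has dimension at most one. The indefinite points form an open set, so we can choose one of them, $t_0$, such that the circle of $L=L_{t_0}$ does not meet $Z$. Let $\zeta_1,\zeta_2\in\p\D$ be the foci. Both points $(t_0,\zeta_k)$ are folds.

\subsubsection*{Step 1. $K_{t_0}$ is empty}
Suppose that $\eta\in K_{t_0}$, and let $v$ be as in Lemma \ref{cross}. Then $n_v(\zeta_k)\ne0$ for at least one $k$. The function $J$ changes sign at $\zeta_k$. Let $\zeta\to\zeta_k$ from both sides in \eqref{xi}. Since $\WF(f)$ is closed and conic,
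\[
\pm\Im\big(\overline{n_v(\zeta_k)}\,dz_2\big)\in\WF_{(\zeta_k,0)}(f).
\]
This contradicts Corollary \ref{small}, because $(\zeta_k,0)\notin Z$.

\subsubsection*{Step 2. Extension near a focus}
Fix $k$. Take analytic coordinates $(x,\tau)\in\R^2\times\R$ on $\Sigma$, centred at $(t_0,\zeta_k)$, and $(x,y)$ on $\Sp$, such that $\Phi(x,\tau)=(x,\tau^2)$. The vector $\p_\theta$ is transversal to the critical surface $\tau=0$, since $\zeta_k$ is a simple zero of $J$. After rescaling $\tau$ and $y$ we have $\p_\theta=(b,1)$ at the origin. Here $b\ne0$ because $d\Phi(\p_\theta)\ne0$.

By Step 1 and Lemma \ref{prop}, every covector in $\WF_0(u)$ is positive on $(b,1)$. The function $u=f\circ\Phi$ is even in $\tau$, so these covectors are also positive on $(b,-1)$. Hence they are positive on the segment
\[
I=\{(b,\sigma):\ |\sigma|\le1\}.
\]
By (W2), $u$ extends near the origin to a holomorphic function $\hat u$ on a wedge whose cone $\Gamma$ contains $I$. We may take the wedge symmetric in $\tau$. By uniqueness $\hat u$ is even in $\tau$, so it is a holomorphic function of $(x,\tau^2)$.

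For $L'$ near $L$, let $(x(L',\theta),y(L',\theta))$ be the coordinates of the point $a(L',\zeta_ke^{i\theta})$. We have $x(L,\theta)=b\theta+O(\theta^2)$ and $y(L,\theta)=\theta^2+O(\theta^3)$. The Morse lemma with parameters gives
\[
y(L',\theta)=\delta_k(L')+s(L',\theta)^2,\qquad\delta_k(L)=0,\qquad s(L,\theta)=\theta+O(\theta^2),
\]
with $\delta_k$ and $s$ real-valued and real-analytic. For complex $\theta$, as $(L',\theta)\to(L,0)$,
\[
\Im x=(b+o(1))\Im\theta,\qquad\Im s=(1+o(1))\Im\theta .
\]
Assume that $\delta_k(L')>0$. The identity $2(\Im\sqrt y)^2=|y|-\Re y$ and the triangle inequality yield
\[
|\Im\sqrt y|\le|\Im s| .
\]
Therefore $\Im(x,\pm\sqrt y)\in\Gamma$ whenever $|\theta|<\rho$ and $\Im\theta>0$, where $\rho>0$ does not depend on $L'$. So $G=\hat u(x,\sqrt y)$ is well defined and holomorphic on this half-disc. For real $\theta$ we have $y>0$, so $(L',\theta)\mapsto(x,\sqrt y)$ is an analytic submersion, and the boundary value of $G$ is $f\circ a$. We conclude that $f$ extends over a fixed neighbourhood of $\zeta_k$ in $\overline\D$, on the set of lines near $L$ with $\delta_k>0$.

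\subsubsection*{Step 3. Gluing}
At $(\zeta_k,0)$ the covector $dy$ annihilates $e_L$, so $dy=\Re(c_k\,dz_2)$ with $c_k\ne0$. Since $\delta_k(L')$ is the critical value of $y(L',\cdot)$, at $L$ we have
\[
d\delta_k=\Re\big(c_k(\zeta_k\,d\alpha+d\beta)\big).
\]
These two covectors are independent, because $\zeta_1\ne\zeta_2$. So the open set $\{\delta_1>0,\ \delta_2>0\}$ meets every neighbourhood of $L$. Apply Lemma \ref{away}, removing discs smaller than the neighbourhoods of Step 2. The three extensions agree on the overlaps. Thus $f$ extends over $\overline\D$ on a non-empty open set of lines.
\end{proof}

\subsection{Families without indefinite points}

\begin{proposition}\label{nofold}
If $M$ has no indefinite point, then the moments vanish on a non-empty open subset of $X$.
\end{proposition}

\begin{proof}
By Lemma \ref{fib}, each component is a sphere of degree $\pm1$ whose circles partition $\Sp$. A crossing arc of a line must therefore lie in a component which does not contain that line. By (H2) there are at least two components $M_1,M_2$. Their intersection number in the dual projective plane is $\pm1$, so they have a common line $L=L_{t_1}=L_{t_2}$, with $t_k\in M_k$. By (H2) again, there is a component $M_3$ which does not contain $L$.

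Take coordinates adapted to $L$. On each component the slope $\alpha$ is a map of degree $\pm1$ to $\C\cup\{\infty\}$. In particular $M_1$ contains a vertical line. No line of the connected set $M_1\setminus\{t_1\}$ meets $\p L$, so all these lines are linked with $L$. Hence $q\ge0$ on $P_{t_1}$, and by (P3) this plane is positive definite.

Suppose that $\eta\in K_{t_1}$. Normalize the vector $v$ of Lemma \ref{cross} to $(1,0)$. Let $R\subset M_3$ be the open set of lines linked with $L$. The function $1/\alpha$ is continuous and finite on $\overline R$, because $L$ does not belong to $M_3$. Its zeros are the vertical lines of $M_3$, and all of them lie in $R$. So its Brouwer degree on $R$ at the value $0$ is $\pm1$.

All points of $\Sigma$ over $M_3$ are essential, and the function $J$ of $P_{t_1}$ has constant sign. By \eqref{ineq}, either $\Re\alpha\ge0$ on all of $\p R$ or $\Re\alpha\le0$ on all of $\p R$. So one of the two closed real half-lines issuing from $0$ misses $(1/\alpha)(\p R)$. The degree is constant along this half-line, and therefore $1/\alpha$ takes all its values. This is impossible on the compact set $\overline R$.

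Hence $K_{t_1}=\emptyset$, and in the same way $K_{t_2}=\emptyset$. Each of the planes $P_{t_1},P_{t_2}$ has one focus, and the two foci are distinct by (P3). Apply Lemma \ref{away} at $t_1$ and at $t_2$, removing disjoint discs. The two extensions agree on the overlap, so $f$ extends over $\overline\D$ on a neighbourhood of $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
Combine Propositions \ref{fold} and \ref{nofold} with Proposition \ref{ucp}.
\end{proof}

\section{End of the proofs of Theorems \ref{t1} and \ref{t2}}\label{S6}

\begin{proof}[Proof of Theorem \ref{t1}]
A family with an axis is not testing, by Example \ref{ex}. Suppose that there is no axis. Condition (H1) holds because the degrees are not zero. Let $L$ be a line of the family. Some component contains a line unlinked with $L$. On this component the slope, in coordinates adapted to $L$, has non-zero degree. So the component also contains a vertical line, which is linked with $L$. A connected surface remains connected after the removal of a finite set, and Lemma \ref{arcs}(b) gives (H2).

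Now Theorem \ref{core} applies. If $f$ is continuous, its bounded holomorphic extension is its Poisson integral, and so it is continuous on $\overline{\B}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
(a) Condition (H1) is clear. Given $t$, choose a regular point $(t,p)$. Its local degree is $\pm1$, while the local degrees over $p$ add up to $\pm d$. So there is another essential point $(t',p)$. We have $L_{t'}\ne L_t$ because the family is embedded. Lemma \ref{arcs}(c) gives (H2), and Theorem \ref{core} applies.

(b) Each pencil is an embedded sphere with definite tangent planes, so $\Phi$ is a local diffeomorphism. The multiple lines are the three joining lines. At each of them two pencils meet transversally, and the two foci are the two vertices. These properties are stable under $C^1$-small perturbations, and they imply general position.

Any line $L$ misses one of the vertices, and it is unlinked with the line joining that vertex to a point of $L\setminus\overline{\B}$. So there is no axis. By compactness this is also a stable property, and Theorem \ref{t1} applies.
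\end{proof}

To pass to smooth families we need the following lemma.

\begin{lemma}\label{generic}
The closed families in general position contain an open dense subset of $C^\infty(M,X)$.
\end{lemma}

\begin{proof}
We use Thom's transversality theorems \cite{GG}. The $1$-jets violating (P1) are those on which the pull-back of $q$ vanishes and those which are not injective. They form a closed set of codimension three, which a generic surface avoids.

Assume (P1), and suppose that (P2) fails at $p$. The pencil through $p$ is locally the zero set of a submersion $X\to\R^2$. Its composition with the family has a non-isolated zero, and by (P1) it has rank one there. Hence one real component defines a regular curve, along which the other component vanishes to infinite order. The vanishing of the value and of the first four derivatives along this curve imposes $2+4$ independent conditions on the $4$-jet of the family. As $p$ varies in $\Sp$, these jets form a set of codimension at least three. Its union with the jets violating (P1) is closed and is a locally finite union of submanifolds of codimension at least three. So the families avoiding this union form an open dense set.

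Finally, the self-transversal immersions form an open dense set. They have no triple points and finitely many double points, which vary continuously. The conditions of (P3) at a double point are open. To achieve them, we perturb the two tangent planes to make them non-degenerate, and then move one of them by an automorphism which preserves the line and is close to the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The first assertion is Example \ref{ex}, and the absence of an axis is an open condition by compactness. Let $\mathcal O$ be the set of families without an axis which belong to the open dense set of Lemma \ref{generic}.

Let $\psi$ run through a countable orthonormal basis, made of spherical harmonics, of the orthogonal complement of the Hardy space in $L^2(\Sp)$. For $k\ge1$, let $\mathcal E_{\psi,k}$ be the set of families in $\mathcal O$ for which there is $f\in L^\infty(\Sp)$, extending along $L_t$ for almost every $t$, with
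\[
\|f\|_\infty\le1,\qquad\Big|\int_{\Sp}f\bar\psi\Big|\ge\frac1k .
\]
Every non-testing family in $\mathcal O$ belongs to one of these sets.

We claim that $\mathcal E_{\psi,k}$ is closed in $\mathcal O$. Take a convergent sequence in it, with evaluation maps $\Phi_n\to\Phi$ in local coordinates $(t,\theta)$ and with corresponding functions $f_n$. After passing to a subsequence, $f_n\to f$ in the weak$^*$ topology. Near a regular point of $\Phi$, a change of variables shows that $f_n\circ\Phi_n\to f\circ\Phi$ weakly. The critical set is closed and has measure zero, and the functions are uniformly bounded, so this convergence holds everywhere. Therefore the negative Fourier coefficients of $f\circ\Phi$ in $\theta$ vanish for almost every $t$. This proves the claim.

Fix a real-analytic structure on $M$. By Theorem \ref{t1}, $\mathcal E_{\psi,k}$ contains no real-analytic family. Real-analytic maps are dense in $C^\infty(M,X)$ \cite[Chapter 2, \S5]{Hi}. So each $\mathcal E_{\psi,k}$ is nowhere dense, and the theorem follows.
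\end{proof}

\begin{remark}\label{last}
(1) Choose three points of $\Sp$ which are not on a complex line, and near each of them a line with a very small slice. By compactness, no line meets all three closed slices. Deform a pencil so that it passes through these three lines. The result is a sphere of degree one without an axis. By Lemma \ref{generic} and Theorem \ref{t1}, it can be approximated by real-analytic testing spheres.

(2) The proof of (H2) in Corollary \ref{c1}(a) also works for $d=0$. Thus a connected embedded real-analytic family of degree zero, in general position, is testing whenever it satisfies (H1).

(3) We do not know to what extent general position can be relaxed in Theorem \ref{t1}. A complex tangent plane is never indefinite. So, by Lemma \ref{fib}, the irreducible complex curves of degree at least two in $X$ are not in general position. Corollary \ref{c1}(a) applies to generic real-analytic perturbations of the smooth ones, but not to these curves themselves.
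\end{remark}

\end{document}
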